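\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the Ramsey simplicity bounds\\ for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every minimal $q$-Ramsey graph for $H$ has minimum degree at least $q(\delta(H)-1)+1$, and $H$ is called \emph{$q$-Ramsey simple} when equality holds for one of them. Boyadzhiyska, Clemens, Das, and Gupta bounded the number of colours for which $G(n,p)$ has this property in terms of the neighbourhood of its minimum degree vertex.

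We give a short proof of their theorem in full. An edge-deleting injection replaces their transference lemma. One construction gives both of their lower bounds in the intermediate range, in a stronger form. The only gadget required is a basic negative signal sender, whose construction we include.

\medskip
\noindent\textbf{Keywords:} minimal Ramsey graphs, Ramsey simplicity, random graphs
\end{abstract}

\section{Introduction}

\subsection{Small degrees in minimal Ramsey graphs}

An edge-colouring is \emph{$H$-free} if no colour class contains a copy of the graph $H$. A graph $G$ with no $H$-free $q$-colouring is \emph{$q$-Ramsey} for $H$, written $G\to_q H$, and it is \emph{minimal} if none of its proper subgraphs is $q$-Ramsey for $H$. Such graphs exist by Ramsey's theorem~\cite{Ramsey}. Let $s_q(H)$ be the least degree of a vertex in a minimal $q$-Ramsey graph for $H$. This parameter goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}, who proved that $s_2(K_t)=(t-1)^2$.

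For $H$ without isolated vertices, an argument of Fox and Lin~\cite{FL} gives
\begin{equation}\label{eq:trivial}
s_q(H)\ge q(\delta(H)-1)+1.
\end{equation}
Indeed, if $w$ has smaller degree, then any $H$-free colouring of $G-w$ extends to $G$ by using each colour at most $\delta(H)-1$ times at $w$.

\begin{definition}
A graph $H$ is \emph{$q$-Ramsey simple} if, once its isolated vertices are discarded, equality holds in~\eqref{eq:trivial}. Edgeless graphs count as simple by convention. We write $\tilde q(H)$ for the supremum of all $q$ for which $H$ is $q$-Ramsey simple.
\end{definition}

Every graph is $1$-Ramsey simple. Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ} established $2$-Ramsey simplicity for many bipartite graphs, among them all forests.

\subsection{Random graphs}

Grinshpun~\cite{Grinshpun} proved that $G(n,p)$ is a.a.s.\ $2$-Ramsey simple for $\frac{\log n}{n}\ll p\ll n^{-2/3}$. Boyadzhiyska, Clemens, Das, and Gupta~\cite{BCDG} then treated other densities and growing numbers of colours. In their main result, stated next, $\lambda(F)$ is the largest number of vertices in a component of $F$.

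\begin{theorem}[Theorem~1.4 in~\cite{BCDG}]\label{thm:main}
Let $H\sim G(n,p)$, where $p=p(n)\in(0,1)$, and let $F=H[N(u)]$ for a vertex $u$ of minimum degree. Then a.a.s.
\begin{enumerate}[leftmargin=30pt,label=(\alph*)]
\item\label{main:a} $\tilde q(H)=\infty$ \hfill if $0<p\ll n^{-1}$;
\item\label{main:b} $\tilde q(H)=\infty$ \hfill if $\frac{\log n}{n}\ll p\ll n^{-2/3}$;
\item\label{main:c} $\tilde q(H)\ge(1+o(1))\max\left\{\frac{\delta(H)}{\lambda(F)^2},\frac{\delta(H)}{80\log n}\right\}$ \hfill if $n^{-2/3}\ll p\ll n^{-1/2}$;
\item\label{main:d} $\tilde q(H)\le(1+o(1))\min\left\{\frac{\delta(H)}{\Delta(F)},\frac{\delta(H)^2}{2e(F)}\right\}$ \hfill if $n^{-2/3}\ll p\ll1$;
\item\label{main:e} $\tilde q(H)=1$ \hfill if $\left(\frac{\log n}{n}\right)^{1/2}\ll p<1$.
\end{enumerate}
\end{theorem}

\subsection{Results}

We give a simpler proof of Theorem~\ref{thm:main}. Part~\ref{main:b} and both bounds in part~\ref{main:c} will follow from a single stronger estimate.

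\begin{theorem}\label{thm:lower}
Let $\frac{\log n}{n}\ll p\ll n^{-1/2}$, and let $H$ and $F$ be as above. Then a.a.s.\ $H$ is $q$-Ramsey simple for every
\[
q\le(1-o(1))\frac{\delta(H)}{4(\lambda(F)-1)},
\]
where the right-hand side is infinite if $F$ has no edges.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{BCDG}. We keep its central idea, which is to reduce simplicity to the existence of a small coloured graph containing many copies of $F$. The simplifications are in the four main steps.

\begin{itemize}[leftmargin=*]
\item \emph{The structure of $F$.} In~\cite{BCDG} this comes from a transference lemma, whose proof conditions on the minimum degree and draws on estimates from proofs in~\cite{Bollobas,Grinshpun}. We observe instead that deleting a subgraph of $F$, along with its edges to $u$, leaves $u$ as the vertex of smallest degree. Three first moment bounds then suffice.

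\item \emph{Forcing a colouring.} The proof in~\cite{BCDG} quotes the theorem of R\"odl and Siggers~\cite{RS} on positive and negative signal senders with distant signal edges. We only ever compare adjacent edges, for which one basic negative sender is enough, and we construct it in full.

\item \emph{The coloured neighbourhood.} Part~\ref{main:c} originally required two constructions, one random and one in an affine plane. Giving each colour several directions of the plane, rather than one, improves on both.

\item \emph{Non-simplicity.} A short partition argument takes the place of Kogan's theorem on $k$-independent sets~\cite{Kogan}, and monotonicity in $q$ is not needed.
\end{itemize}

The arguments for parts~\ref{main:a} and~\ref{main:e} and for the second bound in~\ref{main:d} were already short, and we follow~\cite{BCDG,SZZ} there. Besides Ramsey's theorem and standard estimates, we quote three classical results: the prime number theorem, the uniqueness of the minimum degree vertex (Theorem~\ref{thm:unique}), and the existence of hypergraphs of large girth and chromatic number (Theorem~\ref{thm:EH}).

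\subsection{Organisation of the paper}

Section~\ref{sec:random} supplies the facts about $G(n,p)$. Theorem~\ref{thm:lower} and parts~\ref{main:b} and~\ref{main:c} of Theorem~\ref{thm:main} are proved in Section~\ref{sec:simple}, and parts~\ref{main:d} and~\ref{main:e} in Section~\ref{sec:nonsimple}. Section~\ref{sec:conclusion} discusses the remaining gap. Forests, and with them part~\ref{main:a}, are treated in Appendix~\ref{app:forests}.

\subsection{Notation}

Unless stated otherwise, a colouring assigns colours from $[q]$ to edges, and $\Gamma_i$ is the spanning subgraph of a coloured graph $\Gamma$ formed by the edges of colour $i$. When $H$ and $q$ are given, we abbreviate
\[
\delta=\delta(H)\qquad\text{and}\qquad D=q(\delta-1)+1.
\]
A vertex set is \emph{separating} if its removal leaves a disconnected graph. The \emph{codegree} of two vertices is their number of common neighbours. Logarithms are natural, and a.a.s.\ means with probability tending to $1$.

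\section{Properties of $G(n,p)$}\label{sec:random}

\subsection{Degrees and separating sets}

We use the following textbook result.

\begin{theorem}[Theorem~3.9(i) in~\cite{Bollobas}]\label{thm:unique}
If $\frac{\log n}{n}\ll p\ll1$, then a.a.s.\ exactly one vertex of $G(n,p)$ has minimum degree.
\end{theorem}

Our construction of Ramsey graphs applies to the following targets.

\begin{definition}
A graph $H$ is \emph{robust} if $\delta\ge4$, all codegrees are less than $\delta$, and every separating set of at most $\delta$ vertices is the neighbourhood of a vertex.
\end{definition}

The last condition is usually called super-connectivity. It excludes separating sets of fewer than $\delta$ vertices, so robust graphs are $4$-connected. The next lemma is a routine union bound, similar to~\cite[Lemma~3.7]{BCDG}.

\begin{lemma}\label{lem:robust}
Let $\frac{\log n}{n}\ll p\ll1$ and $H\sim G(n,p)$. Then a.a.s.\ $\delta\ge np/2$, the maximum codegree is $o(\delta)$, and $H$ is robust.
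\end{lemma}

\begin{proof}
By Chernoff's bound, $\mathbb P(\delta<np/2)\le ne^{-\Omega(np)}=o(1)$. For fixed $\varepsilon>0$ and $t=\lceil\varepsilon np\rceil\gg\log n$, the probability that some codegree reaches $t$ is at most $n^2\binom nt p^{2t}\le n^2(ep/\varepsilon)^t=o(1)$.

Assume these bounds hold, and let $W$ be a separating set of at most $\delta$ vertices that is not a neighbourhood. Let $K$ be the vertex set of a smallest component of $H-W$, let $k=|K|$, and let $Z=V(H)\setminus(K\cup W)$. If $K=\{v\}$ then $W=N(v)$, so $k\ge2$. Two vertices of $K$ have at least $3\delta/2$ neighbours between them, all in $K\cup W$, so $k\ge\delta/2$. Hence $|W|\le2k$ and $n\le3k+|Z|\le4|Z|$. The probability that there is a partition $(K,W,Z)$ satisfying these last inequalities, with no edge between $K$ and $Z$, is at most $\sum_{k\ge2}n^{3k}e^{-pkn/4}=o(1)$.
\end{proof}

\subsection{Deletion lemma}

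The difficulty in studying $F$ is that the choice of $u$ depends on the whole graph. The following switching argument shows that, for first moment bounds, $u$ behaves like a vertex fixed in advance.

\begin{lemma}\label{lem:deletion}
Let $H\sim G(n,p)$ have vertex set $[n]$, let $\rho=p/(1-p)$, and fix a graph $T$ with $V(T)\subseteq[n]$. The probability that $H$ has a unique vertex $u$ of minimum degree and $T\subseteq H[N(u)]$ is at most $\rho^{\,v(T)+e(T)}$.
\end{lemma}

\begin{proof}
Given an outcome $H$ in this event, form $H'$ by deleting the edges of $T$ and the edges from $u$ to $V(T)$. The degree of $u$ drops by $v(T)$, and every other degree drops by at most $v(T)$. So $u$ is also the unique vertex of minimum degree in $H'$. We can therefore recover $u$, and then $H$, from $H'$; that is, $H\mapsto H'$ is injective. The outcome $H$ is exactly $\rho^{\,v(T)+e(T)}$ times as likely as $H'$, and summing over $H$ finishes the proof.
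\end{proof}

\subsection{The smallest neighbourhood}

\begin{cor}\label{cor:F}
Let $\frac{\log n}{n}\ll p\ll n^{-1/2}$, and let $H$ and $F$ be as in Theorem~\ref{thm:main}. Then a.a.s.\ $F$ is a forest with $e(F)=o(\delta)$ and $\lambda(F)\le\log n$. If also $p\ll n^{-2/3}$, then a.a.s.\ $F$ has no edges.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:unique}, we may redefine $F$ to have no vertices whenever $u$ is not unique. Note that $n\rho^2=o(1)$. By Lemma~\ref{lem:deletion}, the expected number of edges in $F$ is at most $n^2\rho^3$, which is $o(np)$, and is $o(1)$ if $p\ll n^{-2/3}$. The expected number of cycles is at most $\sum_{k\ge3}(n\rho^2)^k=o(1)$. For large $n$, the expected number of subtrees on $k=\lceil\log n\rceil$ vertices is at most
\[
\binom nk k^{k-2}\rho^{2k-1}\le\rho^{-1}(en\rho^2)^k\le ne^{-2k}=o(1).
\]
Now apply Markov's inequality, recalling that a.a.s.\ $\delta\ge np/2$.
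\end{proof}

\section{Simplicity for $G(n,p)$}\label{sec:simple}

We first reduce simplicity to finding a coloured graph on $D$ vertices, and then construct that graph. Both steps are deterministic.

\subsection{Reduction to a coloured neighbourhood}

The following is the analogue for robust graphs of~\cite[Proposition~4.1]{BCDG}.

\begin{prop}\label{prop:reduction}
Let $q\ge2$, let $H$ be robust, and let $F=H[N(u)]$ for a vertex $u$ of minimum degree. Then $H$ is $q$-Ramsey simple provided that some coloured graph $\Gamma$ on $D$ vertices satisfies, for each colour $i$,
\begin{enumerate}[label=(\roman*)]
\item\label{G:copies} $\Gamma_i[U]$ contains a copy of $F$ whenever $|U|=\delta$, and
\item\label{G:degree} $\Delta(\Gamma_i)<\delta$.
\end{enumerate}
\end{prop}

The proof needs a gadget that gives two adjacent edges different colours. We obtain it by the vertex-splitting argument of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}; see~\cite{BNR,RS} for the later theory of these gadgets, and Clemens and Person~\cite{CP} for an account of the argument for hypergraph cliques.

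A hypergraph has \emph{girth greater than $g$} if its vertex--hyperedge incidence graph has no cycle of length at most $2g$. For $g\ge2$, two hyperedges then share at most one vertex.

\begin{theorem}[Erd\H{o}s and Hajnal~\cite{EH}]\label{thm:EH}
For all $k,g,q\ge2$, there is a finite $k$-uniform hypergraph of girth greater than $g$ in which every $q$-colouring of the vertices leaves some hyperedge monochromatic.
\end{theorem}

\begin{lemma}\label{lem:sender}
Let $H$ be $3$-connected and $q\ge2$. There is a graph $S\not\to_qH$ with an induced path $axb$ such that $xa$ and $xb$ have different colours in every $H$-free colouring of $S$.
\end{lemma}

\begin{proof}
Obtain $B$ by deleting an edge $xy$ from a minimal $q$-Ramsey graph for $H$. Then $B$ has an $H$-free colouring. Every such colouring uses all $q$ colours at $x$, since a missing colour could be given to $xy$ without creating a monochromatic $H$. In particular, $k=d_B(x)\ge2$.

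Take a $k$-uniform hypergraph of girth greater than $v(H)$. For each hyperedge $e$, take a copy $B_e$ of $B$ in which the neighbourhood of $x$ is $e$. The vertex $x$ is shared by all the copies, while the vertices of $B_e$ outside $e\cup\{x\}$ are new. Call the union of the $B_e$ a \emph{bouquet}. As two hyperedges share at most one vertex, each $B_e$ is an induced subgraph, and the graphs $B_e-x$ are edge-disjoint.

We claim that every copy $H_0$ of $H$ in a bouquet lies in a single $B_e$. Suppose a cycle of length $\ell$ avoids $x$ and lies in no single $B_e$. It passes from one copy of $B$ to another at distinct vertices of the hypergraph, and so traces a closed non-backtracking walk of length at most $2\ell$ in the incidence graph. This forces $\ell>v(H)$. Now $H_0-x$ is $2$-connected, so any two of its edges lie on a common cycle, and hence in the same $B_e$. Since $B_e$ is induced, it contains all of $H_0$. Consequently, a colouring of a bouquet is $H$-free as soon as it is $H$-free on each $B_e$.

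Start with a bouquet on a hypergraph from Theorem~\ref{thm:EH}. In any colouring, the edges from $x$ to some hyperedge all have one colour, so this bouquet is $q$-Ramsey for $H$. As long as some vertex $a$ lies in more than one hyperedge, choose one such hyperedge $e$, and replace $a$ by a new vertex $b$ in $e$ and in $B_e$. This does not decrease the girth, so the result is again a bouquet. In the end the $B_e$ are edge-disjoint, and the bouquet has an $H$-free colouring.

Let $S$ be the first bouquet in this sequence with an $H$-free colouring, and let $a$ and $b$ come from the step that produced it. No $B_e$ contains both, so $axb$ is an induced path. If an $H$-free colouring of $S$ gave $xa$ and $xb$ the same colour, then merging $b$ back into $a$ would colour the preceding bouquet with every $B_e$ being $H$-free. This contradicts the choice of $S$.
\end{proof}

A star with $q$ differently coloured edges turns inequalities between colours into equalities. This standard device (see, for instance,~\cite{CP}) gives the following.

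\begin{lemma}\label{lem:forcing}
Let $H$ be $4$-connected, let $q\ge2$, and let $c$ be an $H$-free colouring of a graph $P$. There is a graph $G_0\supseteq P$ with $G_0\not\to_qH$ such that, in every $H$-free colouring of $G_0$, two adjacent edges of $P$ have the same colour if and only if they do under $c$.
\end{lemma}

\begin{proof}
At each vertex $v$ of $P$ add pendant edges $vv_1,\dots,vv_q$, and set $c(vv_i)=i$. The colouring remains $H$-free. For every $v$ and $i$, and every edge $vz$ of this enlarged graph with $c(vz)\ne i$, attach a new copy of the graph $S$ from Lemma~\ref{lem:sender} by identifying $axb$ with the induced path $v_ivz$. Let $G_0$ be the result.

By permuting colours, we can give each copy of $S$ an $H$-free colouring that agrees with $c$. Each attachment glues two graphs along a three-vertex path that is induced in both, so any $4$-connected subgraph lies in one of the two. The resulting colouring of $G_0$ is therefore $H$-free.

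In an arbitrary $H$-free colouring of $G_0$, the edges $vv_1,\dots,vv_q$ use all $q$ colours. An edge $vz$ of $P$ with $c(vz)=j$ differs in colour from every $vv_i$ with $i\ne j$, and so agrees with $vv_j$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $X=V(\Gamma)$. As in~\cite{BCDG}, for each $\delta$-set $U\subseteq X$ and each colour $i$, extend a copy of $F$ in $\Gamma_i[U]$ to a copy $H_{U,i}$ of $H-u$ in colour $i$. Here $U$ plays the role of $N(u)$, and all other vertices of $H_{U,i}$ are new. Call the resulting coloured graph $P$. By~\ref{G:degree} and the codegree condition on $H$,
\begin{equation}\label{eq:few}
\text{no vertex of $P$ has $\delta$ neighbours in $X$ in a single colour.}
\end{equation}

Suppose $P_i$ contains a copy $H_0$ of $H$. By~\eqref{eq:few}, $H_0$ does not lie within $X$, so it meets $V(H_{U,i})\setminus U$ for some $U$. It also has a vertex outside $H_{U,i}$, which has only $v(H)-1$ vertices. Thus $U\cap V(H_0)$ separates $H_0$. By robustness, this set is the neighbourhood of a vertex of $H_0$, contradicting~\eqref{eq:few}. So the colouring of $P$ is $H$-free.

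Take $G_0$ from Lemma~\ref{lem:forcing}, and form $G$ by joining a new vertex $w$ to $X$. Suppose $G$ has an $H$-free colouring. For each $i$, the edges of $P_i$ form a connected graph containing $X$, because each $H_{U,i}$ is connected and any two vertices of $X$ lie in a common $U$. By Lemma~\ref{lem:forcing}, each $P_i$ is monochromatic, and as these graphs meet in $X$, their colours are distinct. We may thus assume that $P_i$ has colour $i$. Since $|X|=D$, the vertex $w$ sends some colour $i$ to all vertices of some $\delta$-set $U$. Then $w$ completes $H_{U,i}$ to a monochromatic $H$, a contradiction.

Hence $G\to_qH$, while $G-w\not\to_qH$. A minimal $q$-Ramsey subgraph of $G$ must contain $w$, and so $s_q(H)\le D$.
\end{proof}

\subsection{Constructing the coloured neighbourhood}

The affine construction in~\cite{BCDG} assigns one parallel class to each colour and places each tree of $F$ inside a line. But a tree needs only large average degree, not a clique, and we can obtain this more cheaply from several parallel classes.

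\begin{lemma}\label{lem:plane}
Let $F$ be a forest on $\delta$ vertices with $\lambda=\lambda(F)\ge2$, let $m=\lfloor2\sqrt{\lambda-1}\rfloor$, and let $s$ be a prime with $ms\le\delta-2e(F)$. For every $q\le s^2/\delta$, there is a coloured graph $\Gamma$ on $D$ vertices satisfying conditions~\ref{G:copies} and~\ref{G:degree} of Proposition~\ref{prop:reduction}.
\end{lemma}

\begin{proof}
We have $m\ge2$ and $4(\lambda-1)\le(m+1)^2-1=4\binom m2+4-(m-2)^2$, so
\begin{equation}\label{eq:m}
\lambda-1\le\binom m2+1.
\end{equation}
Also $D\le q\delta\le s^2$ and $qm\le ms^2/\delta\le s$. We can therefore take $D$ points of the plane $\mathbb F_s^2$ as the vertices of $\Gamma$, and reserve for each colour its own $m$ parallel classes of lines. Join two points in colour $i$ if the line through them belongs to a class reserved for $i$. Then $\Delta(\Gamma_i)\le m(s-1)<\delta$, which is~\ref{G:degree}.

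Let $Y$ be any set of $ms$ vertices. The $s$ lines of a parallel class partition $Y$, so by convexity they contain at least $s\binom m2$ pairs from $Y$. Hence $\Gamma_i[Y]$ has at least $\binom m2|Y|$ edges. Repeatedly deleting vertices of degree at most $\binom m2$ cannot exhaust this graph, as that would account for at most $\binom m2(|Y|-1)$ edges. By~\eqref{eq:m}, what remains has minimum degree at least $\lambda-1$. So every tree on at most $\lambda$ vertices embeds greedily in $\Gamma_i[Y]$.

Given a $\delta$-set $U$, embed the nontrivial components of $F$ in $\Gamma_i[U]$ one after another. They have at most $2e(F)$ vertices in total, so $ms$ unused vertices are always available. The isolated vertices of $F$ fill the rest of $U$, which gives~\ref{G:copies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume the conclusions of Lemma~\ref{lem:robust} and Corollary~\ref{cor:F}. If $F$ has no edges, then Proposition~\ref{prop:reduction} applies for every $q\ge2$ with $\Gamma$ edgeless.

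Otherwise, let $m$ be as in Lemma~\ref{lem:plane}, and let $s$ be the largest prime not exceeding $(\delta-2e(F))/m$. This ratio tends to infinity, because $e(F)=o(\delta)$ and $m\le2\sqrt{\log n}\ll\delta$. The prime number theorem thus gives $s=(1-o(1))\delta/m$. By Lemma~\ref{lem:plane} and Proposition~\ref{prop:reduction}, $H$ is $q$-Ramsey simple for all $q$ up to
\[
\frac{s^2}{\delta}=(1-o(1))\frac{\delta}{m^2}\ge(1-o(1))\frac{\delta}{4(\lambda(F)-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:b} and~\ref{main:c}]
Combine Theorem~\ref{thm:lower} with Corollary~\ref{cor:F}. In case~\ref{main:b}, a.a.s.\ $F$ has no edges. In case~\ref{main:c}, a.a.s.\ $4(\lambda(F)-1)\le\min\{\lambda(F)^2,4\log n\}$. Rounding $q$ down to an integer is harmless, since $\delta\gg\log n$.
\end{proof}

\section{Non-simplicity for $G(n,p)$}\label{sec:nonsimple}

All the upper bounds rest on the following observation from~\cite[Remark~4.2]{BCDG}.

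\begin{lemma}\label{lem:necessary}
Let $H$ be $q$-Ramsey simple with $\delta\ge1$. There is a coloured graph $\Gamma$ on $D$ vertices such that, for every $\delta$-set $U$ and every colour $i$, the graph $\Gamma_i[U]$ contains a copy of $H[N(v)]$ for some vertex $v$ of minimum degree in $H$.
\end{lemma}

\begin{proof}
Let $w$ have degree $D$ in a minimal $q$-Ramsey graph $G$. Fix an $H$-free colouring of $G-w$, and let $\Gamma=G[N(w)]$. Given $U$ and $i$, use colour $i$ on the edges from $w$ to $U$, and use every other colour on $\delta-1$ of the remaining edges at $w$. A monochromatic copy of $H$ appears, and it contains $w$. It must have colour $i$, and in it $w$ has neighbourhood exactly $U$.
\end{proof}

For the first bound below we combine Lov\'asz's partition argument~\cite{Lovasz} with the deletion of vertices of large degree, as Caro and Hansberg~\cite{CH} did for $k$-independent sets.

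\begin{prop}\label{prop:upper}
Suppose $H$ has a unique vertex $u$ of minimum degree, and $F=H[N(u)]$ has an edge. If $H$ is $q$-Ramsey simple, then $q\le\delta/\Delta(F)+1$ and $q\le\binom\delta2/e(F)$.
\end{prop}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:necessary}. Every $\delta$-set spans a copy of $F$ in each of the $q$ colours, which gives the second bound.

For the first, let $J$ be the graph $\Gamma_i$ with the fewest edges. We claim that $\Delta(J[Y])\ge t\Delta(F)$ for every integer $t\ge1$ and every set $Y$ of more than $t(\delta-1)$ vertices. Split $Y$ into $t$ parts so that as few edges of $J$ as possible lie inside the parts. Some part has at least $\delta$ vertices, so it contains a copy of $F$, and hence a vertex with at least $\Delta(F)$ neighbours in that part. This vertex has at least as many neighbours in every other part, or else we could move it. This proves the claim.

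Now delete the vertices of $J$ one by one, always choosing one of largest current degree. For each $t\in[q-1]$, there are $\delta-1$ steps at which the number of remaining vertices lies in $(t(\delta-1),(t+1)(\delta-1)]$, and each of these removes at least $t\Delta(F)$ edges. Therefore
\[
(\delta-1)\binom q2\Delta(F)\le e(J)\le\frac1q\binom D2\le\frac{(\delta-1)q\delta}{2}.
\]
As $\delta\ge2$, it follows that $(q-1)\Delta(F)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:d}]
By Theorem~\ref{thm:unique} we may assume that $u$ is unique. If $F$ has no edges, the asserted bound is infinite. Otherwise Proposition~\ref{prop:upper} applies. Since $\Delta(F)$ is a codegree in $H$, Lemma~\ref{lem:robust} gives $\Delta(F)=o(\delta)$ a.a.s., and so $\delta/\Delta(F)+1=(1+o(1))\delta/\Delta(F)$.
\end{proof}

\begin{rem}
The bound in~\ref{main:d} is a.a.s.\ finite. To see this, fix $v$ and $U$ with $|U|\ge np/2$, and condition on $N(v)=U$. The event that $v$ is the unique vertex of minimum degree is increasing in the edges of $H-v$, while the event that $U$ spans no edge is decreasing. Such events are negatively correlated, by Harris's inequality~\cite{Harris}. Given the first, the second thus has probability at most $(1-p)^{\binom{|U|}2}$, which is $o(1)$ for $p\gg n^{-2/3}$.
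\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:e}]
Since $n^2(1-p^2)^{n-2}=o(1)$, a.a.s.\ every two vertices of $H$ have a common neighbour. Then $\delta\ge1$, and no graph $H[N(v)]$ has an isolated vertex.

Suppose $H$ is $q$-Ramsey simple for some $q\ge2$, take $\Gamma$ from Lemma~\ref{lem:necessary}, and fix $z\in V(\Gamma)$. Some colour $i$ appears at most $(D-1)/q=\delta-1$ times at $z$. So at least $(q-1)(\delta-1)\ge\delta-1$ other vertices are not adjacent to $z$ in $\Gamma_i$. Let $U$ consist of $z$ and $\delta-1$ of them. Then $z$ is isolated in $\Gamma_i[U]$, although this graph has a spanning copy of some $H[N(v)]$. This is a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Theorem~\ref{thm:lower} also sharpens the explicit estimates of~\cite{BCDG}. Fix $k\ge2$ and let $n^{-\frac{k}{2k-1}}\ll p\ll n^{-\frac{k+1}{2k+1}}$. Then a.a.s.\ $\delta=(1+o(1))np$ and, by~\cite[Corollary~3.11]{BCDG}, $\lambda(F)\le k$ and $\Delta(F)\ge k-1$. Hence
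\[
\left(\frac14-o(1)\right)\frac{np}{k-1}\le\tilde q(H)\le(1+o(1))\frac{np}{k-1}.
\]
The earlier lower bound was $(1+o(1))np/k^2$, so the ratio between the two bounds no longer grows with $k$. The asymptotic value, asked for in~\cite{BCDG}, is not determined by our argument.

\begin{question}
In this range, is $\tilde q(H)=(1+o(1))\frac{np}{k-1}$ a.a.s.?
\end{question}

\appendix
\section{Simplicity of forests}\label{app:forests}

The construction here is due to Szab\'o, Zumstein, and Z\"urcher~\cite{SZZ}, in the multicolour form given in~\cite{BCDG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:a}]
The expected number of cycles in $G(n,p)$ is at most $\sum_{k\ge3}(np)^k=o(1)$. So it suffices to show that $s_q(H)\le1$ for every $q$ and every forest $H$ on $h\ge2$ vertices, none of them isolated.

Choose a bipartition $A\cup B$ of $H$ with $a=|A|$ as small as possible. If $B$ contains $t$ non-leaves, then $|B|+t\le e(H)<|B|+a$, so $t\le a-1$.

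Let $G_0$ be complete bipartite with sides $X$ and $Y$, where $|X|=q(a-1)$ and $|Y|=hq^{|X|+1}$. Split $X$ into $q$ sets of size $a-1$, and give colour $i$ to the edges meeting the $i$th set. This colouring is $H$-free by the choice of $a$.

Form $G$ by adding $qh$ pendant edges at each vertex of $Y$, and consider any colouring of $G$. Every $y\in Y$ has $h$ pendant edges of some colour $i(y)$. By the pigeonhole principle, there is an $h$-set $Y'\subseteq Y$ on which $i(y)$ takes a constant value $i$, and to which each vertex of $X$ sends only one colour. If $a$ vertices of $X$ send the same colour, we have a monochromatic $K_{a,h}\supseteq H$. Otherwise exactly $a-1$ of them send colour $i$. In that case we embed $H$ in colour $i$ by placing $A$ in $Y'$, the non-leaves of $B$ among these $a-1$ vertices, and the leaves of $B$ at the ends of pendant edges.

Thus $G\to_qH$, while $G_0\not\to_qH$. A minimal $q$-Ramsey subgraph of $G$ must therefore contain one of the pendant vertices, so $s_q(H)\le1$.
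\end{proof}

\end{document}
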